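\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{sett}{Standing Hypotheses}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\title[Determining forms for SQG]{Determining forms for the surface quasi-geostrophic equation: the critical case and the sharp forcing threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
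We construct a determining form for the surface quasi-geostrophic (SQG) equation with dissipation of order $1\le\gamma<2$, the critical case included, for every steady force in $L^{p_\gamma}$, where $p_\gamma=\max\{1,2/(2\gamma-1)\}$. Its vector field is globally Lipschitz. Its steady states correspond one-to-one to the trajectories on the global attractor, which are recovered from finitely many observations by a Lipschitz map. The exponent is sharp. Whenever $2/p>2\gamma-1$, there is a force in $L^p$ for which no finite family of linear observations admits such a map, and for $\gamma>1$ a generic force has this property. Thus, for $1\le p\le2$, the construction is possible for all forces in $L^p$ exactly when $\gamma\ge\frac12+\frac1p$.
\end{abstract}

\maketitle

\section{Introduction}

The SQG equation governs the boundary temperature of a rapidly rotating, stratified fluid with uniform potential vorticity \cite{CMT}. We consider its dissipative version on $\T^2=\R^2/(2\pi\mathbb Z)^2$,
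\begin{equation}\label{sqg}
\partial_t\theta+\kappa\Lam^\gamma\theta+R^\perp\theta\cdot\nabla\theta=f,\qquad \Lam=(-\Delta)^{1/2},\quad R=\nabla\Lam^{-1},
\end{equation}
where $0<\gamma<2$, $\kappa>0$, and $f$ is independent of time. Both $\theta$ and $f$ have mean zero. The equation is subcritical, critical or supercritical according as $\gamma>1$, $\gamma=1$ or $\gamma<1$. Its scaling acts on the force by $f\mapsto\ell^{2\gamma-1}f(\ell\,\cdot)$, which preserves the $L^p(\R^2)$ norm when $2/p=2\gamma-1$.

Global regularity is known for $\gamma>1$ \cite{Res,CW} and for $\gamma=1$ \cite{KNV,CaV,CV}. The subcritical global attractor was constructed in \cite{Ju}. The critical one was constructed in \cite{CTV,CCV} for $f\in L^\infty\cap H^1$, and in \cite{CD1} for $f\in L^p$ with $p>2$. Cheskidov and Dai \cite{CD2,CD3} proved that finitely many Fourier modes are determining, working with $f\in L^p$, $p>2/\gamma$. In the critical case they bound the determining wavenumber by $C\mathsf G^{C\mathsf G}$, where $\mathsf G=\kappa^{-2}\|f\|_\infty$ and $f\in L^\infty\cap H^1$.

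A \emph{determining form} is an ordinary differential equation in a Banach space of trajectories whose steady states are the observed parts of the trajectories on the attractor. The notion is due to Foias, Jolly, Kravchenko and Titi \cite{FJKT1,FJKT2}. Its essential ingredient is a Lipschitz map $W$ that reconstructs a trajectory from finitely many observations, and this map is obtained by solving the feedback equation of \cite{AOT} on the whole time axis. Jolly, Martinez, Sadigov and Titi \cite{JMST} carried out the construction for \eqref{sqg} when $1<\gamma<2$ and $f\in H^{\sigma-\gamma/2}\cap L^p$, with $\sigma>2-\gamma$ and $p>2/(\gamma-1)$. Their observations are smooth spectral projections, and their vector field is defined on a ball.

Our main results are Theorems \ref{thm:form} and \ref{thm:sharp}. The first gives a globally Lipschitz determining form for $1\le\gamma<2$, for general interpolants, and for every force in $L^{p_\gamma}$, where
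\[
p_\gamma=\max\{1,\ 2/(2\gamma-1)\}.
\]
For $\gamma=1$ the force need only be square integrable. If it is bounded, wavenumbers up to $Ce^{C\mathsf G}$ suffice. The second theorem shows that no Lipschitz reconstruction exists in general below the scaling exponent, even when the dissipation is subcritical.

In the critical case an $L^2$ force need not produce a bounded solution, so the De Giorgi estimate of \cite{JMST} is unavailable. We estimate instead an exponential integral of the finite differences of the solution (section \ref{sec:apriori}). This integral is convex, so the feedback term preserves bounds on it, however large the feedback parameter is. The use of finite differences, and the control of the singular part of the velocity by the dissipation, come from \cite{CV,CTV}. The splitting by the Poisson semigroup also appears in \cite{Cas}, and the shrinking length scale comes from \cite{Kis,CZV,CCV}. Those works use pointwise maximum principles for bounded solutions.

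For Theorem \ref{thm:sharp} we show that the force which sustains a travelling dipole of Gravejat and Smets \cite{GS} in a strong stream also admits a second steady state, in which the dipole is swept away. This recalls the multiple equilibria of \cite{ChD}. We then insert this bistability at arbitrarily small scales (section \ref{sec:sharp}). Our steady states are vanishing viscosity limits in $L^2$, whereas those obtained by convex integration in \cite{CKL,DP} are constructed in spaces of negative order.

\section{Preliminaries}

Rescaling $\theta$ and $t$ gives $\kappa=1$ and replaces $f$ by $\kappa^{-2}f$. We assume this from now on. Until section \ref{sec:sharp}, the constants $C,c$ depend only on $\gamma$, unless stated otherwise.

\subsection{Function spaces}
On $\T^2$, the spaces $L^p$ and $H^s$ consist of functions of mean zero, and $\|\phi\|_{H^s}=\|\Lam^s\phi\|_2$. We write $P_N$ for the projection onto wavenumbers $|k|\le N$, $\Delta_j$ for the Littlewood--Paley blocks, $\chi_\rho$ for a standard mollifier, and $\delta_h\phi=\phi(\cdot+h)-\phi$. Throughout,
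\[
a=(\gamma-1)/2 .
\]
For $1\le\gamma<2$, let $Z$ be the space with norm
\[
\|\theta\|_Z=\sup_{h\ne0}|h|^{-1/2}\|\delta_h\theta\|_4\quad(\gamma=1),\qquad
\|\theta\|_Z=\sup_{E\subset\T^2}|E|^{a-1}\int_E|\theta|\quad(\gamma>1).
\]
Thus $Z$ is $B^{1/2}_{4,\infty}$ or $L^{1/a,\infty}$, and $R$ is bounded on $Z$. Let $Z_0$ be the closure of the smooth functions in $Z$. Then $H^{2-\gamma}\subset Z_0\subset L^2$. For $\gamma>1$, the Sobolev and H\"older inequalities in Lorentz spaces give
\begin{equation}\label{prod}
\int|\phi\psi\zeta|\le C\|\phi\|_Z\|\psi\|_{H^a}\|\zeta\|_{H^a}.
\end{equation}

\subsection{The nonlinear term}
Set
\begin{gather*}
B(\phi,\psi)=\tfrac12\nabla\cdot(\psi R^\perp\phi+\phi R^\perp\psi),\qquad \F(\theta)=\Lam^\gamma\theta+B(\theta,\theta),\\
L_\theta=\Lam^\gamma+2B(\theta,\cdot),\qquad T(\theta,z)=\int z\,R^\perp\theta\cdot Rz .
\end{gather*}
Integration by parts gives $\ip{B(z,z),z}=\ip{B(z,z),\Lam^{-1}z}=0$ and
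\begin{equation}\label{ident}
T(\theta,z)=-2\ip{B(\theta,z),\Lam^{-1}z}=\ip{B(z,z),\Lam^{-1}\theta}.
\end{equation}
The modulus of the symbol of $B$ is
\begin{equation}\label{symbol}
\tfrac12|k\times l|\,\big||k|^{-1}-|l|^{-1}\big|\le\min\Big\{|\sin\angle(k,l)|\,|k+l|,\ \frac{|k+l|^2}{|k|^{1/2}|l|^{1/2}}\Big\}.
\end{equation}
The second bound yields the familiar estimate (cf. \cite{Res,Mar})
\begin{equation}\label{weak}
|\ip{B(\phi,\psi),\zeta}|\le C\|\phi\|_{H^{-1/2}}\|\psi\|_{H^{-1/2}}\big\||\xi|^2\hat\zeta\big\|_{L^1},
\end{equation}
on $\T^2$, and on $\R^2$ with homogeneous norms. In particular, $|T(\theta,z)|\le C\|\theta\|_{H^3}\|z\|_{H^{-1/2}}^2$ on $\T^2$.

\subsection{Solutions and the global attractor}
Let $1\le\gamma<2$ and $f\in L^{p_\gamma}$, and note that $L^2\subset L^{p_\gamma}\subset H^{-a-1}$. A \emph{solution} of \eqref{sqg}, or of one of its feedback versions below, is a distributional solution in $L^\infty_{loc}Z\cap L^2_{loc}H^a$. Its time derivative lies in $L^2_{loc}H^{-a-1}$, by \eqref{prod} if $\gamma>1$ and because $Z\subset L^4$ if $\gamma=1$. Solutions are therefore continuous in $H^{-1/2}$, and energy identities in that space are justified.

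Let $\K$ be the set of solutions of \eqref{sqg} on $\R$ whose range is precompact in $Z_0$, and put $\A=\{\theta(0):\theta\in\K\}$.

For any $0<\gamma<2$ and $f\in L^p$, let $\mathcal E(f)$ be the set of \emph{viscosity steady states}. These are the $L^2$ limits of smooth solutions of $-\nu_n\Delta\theta_n+\F(\theta_n)=f_n$, where $\nu_n\downarrow0$ and $f_n\to f$ in $L^p$. They satisfy $\F(\theta)=f$.

\begin{prop}[Global attractor]\label{prop:att}
Let $1\le\gamma<2$ and $f\in L^p$ with $p\ge p_\gamma$. Each element of $Z_0$ is the initial value of a unique global solution, which remains in $Z_0$. The set $\A$ is nonempty, invariant and compact in $Z_0$, and it attracts compact subsets of $Z_0$ in the $L^2$ norm. Moreover, $\mathcal E(f)\subset\A$.
\end{prop}

This is proved in section \ref{sec:exist}. By its definition, $\A$ contains every compact invariant subset of $H^{2-\gamma}$, and in particular the attractors of \cite{Ju,CTV}.

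\section{The determining form}

Let $\beta=\beta(\gamma)>0$ be the exponent of Lemma \ref{lem:sets}. For a bounded finite-rank operator $J$ on $L^2$, put
\[
\varpi(J)=\|I-J\|_{H^\beta\to L^2}+\|I-J\|_{L^2\to H^{-1/2}} .
\]
This tends to zero whenever $J$ and $J^*$ tend strongly to $I$. Fourier projections, Littlewood--Paley projections and volume elements are therefore all admissible. Let $X=C_b(\R;JL^2)$, and define
\[
\|v\|_X=\sup_s\|v(s)\|_2,\qquad |w|_\sigma^2=\sup_s\int_s^{s+1}\|w\|_{H^\sigma}^2,\qquad
\|w\|_Y=\sup_s\|w(s)\|_{H^{-1/2}}+|w|_a .
\]

\begin{sett}
\begin{enumerate}[(H1)]
\item $1\le\gamma<2$, $f\in L^{p_\gamma}$, and $\mathcal T$ is a compact subset of $Z_0$;
\item $\mu\ge\mu_0$, where $\mu_0=\mu_0(\gamma,f,\mathcal T)$ is large;
\item $\varpi(J)\le\varpi_0$, where $\varpi_0=\varpi_0(\gamma,f,\mathcal T,\mu)>0$ is small.
\end{enumerate}
\end{sett}

\begin{thm}\label{thm:form}
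Assume (H1)--(H3). There is a closed convex set $\mathcal D\subset L^2$, containing $\mathcal T$ and $J\A$, with the following properties. Let $\Pi$ be the nearest point projection of $L^2$ onto $\mathcal D$.
\begin{enumerate}[(i)]
\item For every $v\in X$, the equation
\begin{equation}\label{nudge}
\partial_sw+\F(w)=f-\mu(Jw-\Pi v),\qquad s\in\R,
\end{equation}
has exactly one solution $w=W(v)$ with $\|w\|_Y<\infty$. One has $W(J\theta)=\theta$ for $\theta\in\K$, and
\[
\|W(v_1)-W(v_2)\|_Y\le C\sqrt\mu\,\|v_1-v_2\|_X\qquad(v_1,v_2\in X).
\]
\item Fix $\theta^*\in\K$ and put $v^*=J\theta^*$. The vector field of the determining form
\begin{equation}\label{df}
\frac{dv}{d\tau}=-\mathcal R(v)\,\frac{v-v^*}{1+\|v-v^*\|_X},\qquad \mathcal R(v)=\|v-\Pi v\|_X+|v-JW(v)|_0,
\end{equation}
is globally Lipschitz on $X$. Every ball centered at $v^*$ is forward invariant.
\item Every solution of \eqref{df} converges in $X$ to a steady state as $\tau\to\infty$.
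\item The map $\theta\mapsto J\theta$ is a bijection from $\K$ onto the set of steady states of \eqref{df}.
\end{enumerate}
If $\gamma=1$, $f\in L^\infty$ and $\mathcal T=\{0\}$, one may take $\mu=\mu_0$ and $J=P_N$ for any $N\ge Ce^{C\|f\|_\infty}$.
\end{thm}

Take for $\mathcal T$ a closed ball of $H^\sigma$ with $\sigma>2-\gamma$. Then $\Pi v=v$ for all $v$ with values in this ball, and \eqref{nudge} is the unmodified feedback equation used in \cite{JMST}.

\begin{thm}\label{thm:sharp}
Let $0<\gamma<2$ and $1\le p\le\infty$ satisfy $2/p>2\gamma-1$. There are $f\in L^p$ and steady states $\theta_n\ne\theta_n'$ in $\mathcal E(f)$ such that
\begin{equation}\label{high}
\|P_n(\theta_n-\theta_n')\|_2\le n^{-1}\|\theta_n-\theta_n'\|_{H^{-1/2}}\qquad(n\ge1).
\end{equation}
If $\gamma>1$, such forces form a residual subset of $L^p$.
\end{thm}

By \eqref{high}, the differences $\theta_n-\theta_n'$ tend weakly to zero after normalization in $L^2$. The same is true in $H^{-1/2}$. So no finite-rank operator on either space has a Lipschitz inverse on $\mathcal E(f)$. This excludes a map $W$ as in Theorem \ref{thm:form}(i), and also one as in \cite{JMST}. Restricting Theorem \ref{thm:form}(i) to steady states, we obtain the following dichotomy.

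\begin{coro}\label{coro}
Let $0<\gamma<2$ and $1\le p\le2$. If $\gamma\ge\frac12+\frac1p$, then Theorem \ref{thm:form} applies to every $f\in L^p$. In particular,
\[
\|\theta-\theta'\|_2\le C_f\|J(\theta-\theta')\|_2\qquad(\theta,\theta'\in\mathcal E(f))
\]
for some finite-rank $J$ and some constant $C_f$. If $\gamma<\frac12+\frac1p$, there is $f\in L^p$ for which this inequality fails for every finite-rank $J$ and every constant.
\end{coro}

\begin{rmk}
For $p>2$, the two theorems leave open the range $\frac12+\frac1p\le\gamma<1$. They also say nothing about smooth forces when $\gamma<1$. Theorem \ref{thm:sharp} rules out Lipschitz reconstruction, but it does not assert that $J$ fails to be injective.
\end{rmk}

\section{Proof of existence of the determining form}\label{sec:exist}

\subsection{Convex sets and the a priori bound}
We work with the auxiliary equation
\begin{equation}\label{aux}
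\partial_sw-\nu\Delta w+\F(w)+\mu(w-\phi)=f+g,\qquad \nu,\mu\ge0 .
\end{equation}
Let $0<\eps\le1\le M$. For $\gamma>1$, define
\[
\B(\eps,M)=\{\theta^\flat+\theta^\sharp:\ \|\theta^\flat\|_\infty\le M,\ \|\theta^\sharp\|_Z\le\eps\}.
\]
For $\gamma=1$, let $\Phi(z)=\cosh z-1-z^2/2$, let $\lambda$ be the absolute constant fixed in section \ref{sec:crit}, and define
\[
E_r(\theta)=\int_{\R^2}\int_{\T^2}\frac{\Phi(\lambda\delta_h\theta)}{(r+|h|)^{9/2}}\,dx\,dh,\qquad
\B(\eps,M)=\{\theta:\ E_r(\theta)\le\eps^4r^{-1/2}+M\ \ \forall r>0\}.
\]
These sets contain $0$ and are convex, translation invariant and closed in $L^2$. Hence mollification preserves them. The next lemma is proved in Appendix \ref{app}.

\begin{lemm}\label{lem:sets}
The sets $\B(\eps,M)$ are bounded in $Z$, and there are $\eps_0,\beta\in(0,\frac14]$ such that the following hold.
\begin{enumerate}[(a)]
\item A set is precompact in $Z_0$ if and only if it is precompact in $L^2$ and, for each $\eps$, lies in some $\B(\eps,M)$.
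\item If $\theta\in\B(3\eps_0,M)$, then $|T(\theta,z)|\le\frac12\|z\|_{H^a}^2+L\|z\|_{H^{-1/2}}^2$, with $L=L(M)$.
\item Let $w$ solve \eqref{aux} on $[s-1,s]$ with $\nu=0$ and $\|g\|_2\le1$. If $w$ and $\phi$ take values in $\B(1,M)$, then $\|w(s)\|_{H^\beta}\le M'=M'(M,\mu,f)$.
\end{enumerate}
For $\gamma=1$, one has $\beta=\frac14$ and $L+M'\le CM^C$.
\end{lemm}

The main estimate, proved in section \ref{sec:apriori}, is uniform in $\nu$ and $\mu$.

\begin{prop}\label{prop:apriori}
There is $c_0\in(0,1)$ with the following property. For each $\eps\in(0,\eps_0]$ there is $M_\eps\ge1$, which is uniform for $f$ in a precompact subset of $L^{p_\gamma}$, such that the following holds. Let $w$ be a smooth solution of \eqref{aux} on $[0,\infty)$ with $\sup_s\|g(s)\|_2\le c_0\eps$. Suppose that $w(0)$ and all $\phi(s)$ lie in $\B(\eps_1,M_1)$, where $\eps_1\le2\eps_0$. Then:
\begin{enumerate}[(a)]
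\item $w(t)\in\B(\eps_1+\eps,M_1+M_\eps)$ for all $t\ge0$;
\item if $\mu=0$, then $w(t)\in\B(\eps,M_\eps)$ for $t\ge t_0(M_1)$.
\end{enumerate}
If $\gamma=1$, then $M_{\eps_0}\le Ce^{C\|f\|_\infty}$.
\end{prop}

Let $\phi,g\in C_b(\R;L^2)$, and mollify $w(0),\phi,f,g$ in space at scale $\nu>0$. Then \eqref{aux} has a global classical solution, smooth in space, to which Proposition \ref{prop:apriori} applies. Testing with $\Lam^{-1}w$ bounds it in $L^2H^a$, uniformly on unit time intervals. Its time derivative is bounded in $H^{-3}$, and $Z\cap H^a$ is compactly embedded in $L^2$. By the Aubin--Lions lemma, letting $\nu\to0$ gives a solution of \eqref{aux} with $\nu=0$ that satisfies (a) and (b). Starting from $0$ at time $-n$ and letting $n\to\infty$ gives a solution on $\R$ that satisfies (a) and has finite $Y$ norm.

Next let $w_1,w_2$ solve \eqref{aux} with $\nu=0$, and suppose that $w_2$ takes values in $\B(3\eps_0,M)$. Let $z=w_1-w_2$, and let $G$ be the difference of the two terms $\mu\phi+g$. The nonlinear terms differ by $\nabla\cdot(w_1R^\perp z+zR^\perp w_2)$, and $R^\perp z\cdot Rz=0$. Testing with $\Lam^{-1}z$ and using Lemma \ref{lem:sets}(b), we find
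\begin{equation}\label{diff}
\frac{d}{ds}\|z\|_{H^{-1/2}}^2+\|z\|_{H^a}^2+2(\mu-L)\|z\|_{H^{-1/2}}^2\le2\|G\|_{H^{-1/2}}\|z\|_{H^{-1/2}} .
\end{equation}
If $\mu\ge\max\{1,2L\}$ and $\|z\|_Y<\infty$, then Young's inequality and integration from $-\infty$ give
\begin{equation}\label{stab}
\|z\|_Y\le C\mu^{-1/2}|G|_{-1/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:att}]
Take $\mu=0$ and $g=0$. Data in $\B(2\eps_0,M_1)$ generate a solution as above. By \eqref{diff}, it is the only one. Data in $Z_0$ give solutions with values in $Z_0$, by Lemma \ref{lem:sets}(a) and Proposition \ref{prop:apriori}(a).

Consider a solution on $\R$ with values in some $\B(2\eps_0,M_1)$. Applying Proposition \ref{prop:apriori}(b) from arbitrarily negative initial times, we see that it takes values in $\B(\eps,M_\eps)$ for every $\eps$. It is also bounded in $H^\beta$. By Lemma \ref{lem:sets}(a),
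\begin{equation}\label{K}
\K=\{\text{solutions on $\R$ with values in some }\B(2\eps_0,M_1)\},\qquad \A\subset\B(\eps,M_\eps),
\end{equation}
and $\A$ is precompact in $Z_0$.

Any sequence in $\K$ has a subsequence that converges in $C_{loc}(\R;L^2)$, and the limit lies in $\K$ by \eqref{K}. The same holds for a sequence $\theta_n(t_n+\cdot)$, where $t_n\to\infty$ and the $\theta_n(0)$ lie in a compact subset of $Z_0$. Thus $\A$ is closed, nonempty and attracting. Invariance follows from the definition. Finally, Proposition \ref{prop:apriori}(b) places the smooth steady states that define $\mathcal E(f)$ in $\B(\eps_0,M)$ for a fixed $M$, and they are bounded in $H^a$. Their limits lie in $\A$ by \eqref{K}.
\end{proof}

\subsection{Existence of the map $W$ and its Lipschitz property}
Choose $M\ge M_{\eps_0}$ with $\mathcal T\subset\B(\eps_0,M)$. Put $\mu_0=\max\{1,2L(2M)\}$, $M'=M'(2M,\mu,f)$, and
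\[
\mathcal D=\{v\in L^2:\ \operatorname{dist}_{L^2}(v,\B(\eps_0,M))\le c_0\eps_0/(2\mu)\}.
\]
We choose $\varpi_0$ so that
\begin{equation}\label{small}
\mu M'\varpi_0\le c_0\eps_0/2,\qquad C\sqrt\mu\,\varpi_0\le1/2,
\end{equation}
where $C$ is the constant in \eqref{stab}.

Given $v\in X$, let $\phi(s)$ be the point of $\B(\eps_0,M)$ nearest to $\Pi v(s)$. Then \eqref{nudge} is \eqref{aux} with $\nu=0$ and
\[
g=g[w]:=\mu(\Pi v-\phi)+\mu(I-J)w .
\]
Let $w^0=0$, and let $w^{n+1}$ be the solution on $\R$, constructed above, of \eqref{aux} with $g=g[w^n]$. If $w^n$ is continuous in $L^2$ and $\sup_s\|w^n\|_{H^\beta}\le M'$, then $\|g[w^n]\|_2\le c_0\eps_0$ by \eqref{small}. Hence $w^{n+1}$ takes values in $\B(2\eps_0,2M)$, and by Lemma \ref{lem:sets}(c) it has the same two properties. By \eqref{stab} and \eqref{small},
\[
\|w^{n+1}-w^n\|_Y\le C\sqrt\mu\,\varpi_0|w^n-w^{n-1}|_0\le\tfrac12\|w^n-w^{n-1}\|_Y .
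\]
The limit $W(v)$ solves \eqref{nudge} and takes values in $\B(2\eps_0,2M)$.

Let $w_1$ be any solution of \eqref{nudge} with $v=v_1$ and $\|w_1\|_Y<\infty$, and let $z=w_1-W(v_2)$. We apply \eqref{stab} with $G=\mu(I-J)z+\mu(\Pi v_1-\Pi v_2)$. Since $\Pi$ is $1$-Lipschitz,
\[
\|z\|_Y\le\tfrac12\|z\|_Y+C\sqrt\mu\,\|v_1-v_2\|_X .
\]
This proves both uniqueness and the Lipschitz bound.

If $\theta\in\K$, then $\|\theta-J\theta\|_2\le M'\varpi_0$, so $J\theta$ takes values in $\mathcal D$ by \eqref{K} and \eqref{small}. Thus $\theta$ solves \eqref{nudge} with $v=J\theta$, and $W(J\theta)=\theta$. This proves Theorem \ref{thm:form}(i).

\subsection{Completion of the proof of Theorem \ref{thm:form}}
By (i), $\mathcal R$ is Lipschitz on $X$ and vanishes on $J\K$. In particular, $\mathcal R(v)\le\operatorname{Lip}(\mathcal R)\|v-v^*\|_X$. The map $n(v)=(v-v^*)/(1+\|v-v^*\|_X)$ satisfies
\[
\|n(v)\|_X\le1,\qquad \|n(v_1)-n(v_2)\|_X\le\frac{2\|v_1-v_2\|_X}{1+\|v_1-v^*\|_X}.
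\]
So $\mathcal Rn$ is globally Lipschitz. The solutions of \eqref{df} have the form $v^*+\alpha(\tau)(v(0)-v^*)$, where $\alpha\in[0,1]$ is nonincreasing and solves a scalar autonomous equation. This proves (ii) and (iii).

The steady states of \eqref{df} are the zeros of $\mathcal R$. If $\mathcal R(v)=0$, then $v=\Pi v=JW(v)$. So $W(v)$ solves \eqref{sqg}, and it lies in $\K$ by \eqref{K}. Together with $W(J\theta)=\theta$, this proves (iv).

For the last assertion, take $M=M_{\eps_0}\le Ce^{C\|f\|_\infty}$. Then $\mu_0+M'\le CM^C$, while $\varpi(P_N)\le2N^{-1/4}$. Hence \eqref{small} holds for the stated $N$. \qed

\section{A priori estimates}\label{sec:apriori}

We now prove Proposition \ref{prop:apriori}. Split $f$ into a bounded part and a part that is small in $L^{p_\gamma}$, and add $g$ to the latter. This gives
\[
f+g=F_1+F_2,\qquad \|F_1\|_\infty\le A,\qquad \|F_2(s)\|_{p_\gamma}\le Cc_0\eps ,
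\]
where $A$ is uniform on precompact sets of forces. If $f$ is bounded, we take $A=\|f\|_\infty$.

\subsection{The critical case}\label{sec:crit}
Let $\Psi(z)=z\Phi'(z)$ and $d(z,z')=(\Phi'(z)-\Phi'(z'))(z-z')$. The power series show that $\Phi$ and $\Psi$ are even and convex, and that
\begin{equation}\label{Phi}
4\Phi\le\Psi,\qquad \Phi\le\Phi'',\qquad\Phi\le|\Phi'|\le C(\Phi+\Phi^{3/4}),\qquad \Psi(tz)\le t^4\Psi(z)\quad(0\le t\le1).
\end{equation}
Comparing $|z|$ with $2t$ gives, for $t\ge0$,
\begin{equation}\label{young}
|\Phi'(z)|\,t\le\tfrac12\Psi(z)+\tfrac12\Psi(2t).
\end{equation}
If $|z-z'|\le1$, then $\Phi''\ge c\Phi''(z)$ on at least a third of the segment from $z$ to $z'$. Since $\Phi'$ is monotone, $|\Phi'(z)-\Phi'(z')|\ge c\Phi(z)\min\{1,|z-z'|\}$ for all $z,z'$. Therefore
\begin{equation}\label{pt}
\Phi(z)|z-z'|\le Cd(z,z')+C\big(\Phi(z)\,d(z,z')\big)^{1/2}.
\end{equation}

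For smooth $\psi$ of mean zero, put
\[
\mathsf D(\psi)=\int_{\T^2}\Phi'(\psi)\Lam\psi=\frac1{4\pi}\int_{\T^2}\int_{\R^2}\frac{d(\psi(x),\psi(x+y))}{|y|^3}\,dy\,dx .
\]
Then
\begin{equation}\label{sob}
\|\Psi(\psi)\|_1+\|\Phi(\psi)\|_2\le C\mathsf D(\psi).
\end{equation}
For the first term, bound $|y|^{-3}$ from below on a period cell and use $\int\psi=0$. For the second, note that $(\Phi')^2\le2\Phi\Phi''$, because $\Phi''$ increases on $[0,\infty)$. By Cauchy--Schwarz, $(\sqrt{\Phi(z)}-\sqrt{\Phi(z')})^2\le d(z,z')$. Now apply the Sobolev embedding of $H^{1/2}$ in $L^4$ to $\sqrt{\Phi(\psi)}$.

In what follows, $\ell=r+|h|$, and $\iint$ denotes integration over $x\in\T^2$ and $h\in\R^2$.

\begin{lemm}\label{lem:coercive}
Let $\psi$ be smooth, $\psi_h=\delta_h\psi$, and $r>0$. Put
\[
\mathcal I=\int_{\R^2}\mathsf D(\psi_h)\,\ell^{-9/2}\,dh,\qquad \mathcal P=\iint\Psi(\psi_h)\,\ell^{-11/2}.
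\]
There is an absolute constant $C_1$ such that
\[
\mathcal P+\iint\Phi(\psi_h)\,|R\psi_h|\,\ell^{-11/2}\le C_1\mathcal I .
\]
\end{lemm}

\begin{proof}
Let $\rho=K\ell$, where $K\ge2$ will be a large absolute constant, and put
\[
\omega_h=|e^{-\rho\Lam}\psi_h|+|Re^{-\rho\Lam}\psi_h| .
\]

\emph{Step 1: the far field.} The kernels of $e^{-\rho\Lam}$ and $Re^{-\rho\Lam}$ are $\frac{\rho}{2\pi}(\rho^2+|y|^2)^{-3/2}$ and $-\frac{y}{2\pi}(\rho^2+|y|^2)^{-3/2}$. Their differences with increment $h$ have integral zero and are bounded by $C|h|(\rho+|y|)^{-3}$. Hence
\[
2\omega_h(x)\le\frac CK\int\frac{\rho\,|\psi_y(x)|}{(\rho+|y|)^3}\,dy=\int m(y)\,t(y)\,|\psi_y(x)|\,dy .
\]
Here $m=c\rho^{1/12}(\rho+|y|)^{-25/12}$ is a probability density, and $t=CK^{-1}(\rho/(\rho+|y|))^{11/12}$, which is at most $1$ for large $K$. Jensen's inequality and \eqref{Phi} give
\[
\Psi(2\omega_h(x))\le CK^{-4}\int\rho^{15/4}(\rho+|y|)^{-23/4}\,\Psi(\psi_y(x))\,dy .
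\]
In polar coordinates, and since $\rho\ge r$,
\[
\int\frac{\rho^{15/4}\,\ell^{-11/2}}{(\rho+|y|)^{23/4}}\,dh\le CK^{7/2}\int_0^\infty\frac{\rho^{-3/4}\,d\rho}{(\rho+r+|y|)^{23/4}}=CK^{7/2}(r+|y|)^{-11/2}.
\]
We may therefore fix $K$ so that
\begin{equation}\label{far}
\iint\Psi(2\omega_h)\,\ell^{-11/2}\le CK^{-1/2}\mathcal P\le\tfrac12\mathcal P .
\end{equation}

\emph{Step 2: the lower bound.} The Poisson kernel is at most $\rho/(2\pi|y|^3)$. Symmetrizing and using \eqref{young}, we get
\[
\rho\,\mathsf D(\psi_h)\ge\int\Phi'(\psi_h)(\psi_h-e^{-\rho\Lam}\psi_h)\ge\tfrac12\int\big(\Psi(\psi_h)-\Psi(2\omega_h)\big).
\]
Multiply by $\ell^{-11/2}$ and integrate in $h$. By \eqref{far}, $\mathcal P\le4K\mathcal I$.

\emph{Step 3: the velocity.} The kernel $N$ of $R-Re^{-\rho\Lam}$ is odd, and $|N(y)|\le C|y|^{-2}\min\{1,\rho^2|y|^{-2}\}$. So
\[
|R\psi_h(x)|\le\omega_h(x)+\int|N(y)|\,|\psi_h(x+y)-\psi_h(x)|\,dy .
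\]
By \eqref{Phi}, \eqref{young} and \eqref{far}, $\iint\Phi(\psi_h)\omega_h\ell^{-11/2}\le\mathcal P$. Also $|N|\le C\rho|y|^{-3}$ and $\int|N|^2|y|^3\,dy\le C\rho$. By \eqref{pt} and Cauchy--Schwarz, the integral over $\T^2$ of $\Phi(\psi_h)$ times the second term is at most
\[
C\rho\,\mathsf D(\psi_h)+C\big(\rho\|\Phi(\psi_h)\|_1\mathsf D(\psi_h)\big)^{1/2}\le C\ell\,\mathsf D(\psi_h)+C\|\Phi(\psi_h)\|_1 .
\]
After multiplication by $\ell^{-11/2}$ and integration in $h$, this is at most $C(\mathcal I+\mathcal P)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori} for $\gamma=1$]
Fix $\lambda=9C_1$, and let $\psi=\lambda w$ and $u=R^\perp w$. Then
\[
\big(\partial_s+u\cdot\nabla_x+\delta_hu\cdot\nabla_h+\Lam-\nu\Delta\big)\psi_h+\mu(\psi_h-\lambda\delta_h\phi)=\lambda\delta_h(F_1+F_2).
\]
Multiply by $\Phi'(\psi_h)\ell^{-9/2}$ and integrate. The viscous term is nonnegative, and the term containing $u\cdot\nabla_x$ vanishes. By convexity, the feedback term is at least $\mu(E_r(w)-E_r(\phi))$. Since $\nabla_h\cdot\delta_hu=0$ and $\delta_hu=\lambda^{-1}R^\perp\psi_h$, integration by parts in $h$ bounds the remaining transport term by
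\[
\frac9{2\lambda}\iint\Phi(\psi_h)|R\psi_h|\ell^{-11/2}\le\frac12\mathcal I .
\]

Let $\vartheta>0$ be a small absolute constant. By \eqref{Phi}, \eqref{sob} and $\|\Phi^{3/4}\|_2\le\|\Phi\|_1^{1/4}\|\Phi\|_2^{1/2}$,
\begin{align*}
\lambda\int|\Phi'(\psi_h)\delta_hF_2|&\le C\|F_2\|_2\big(\mathsf D(\psi_h)+\|\Phi(\psi_h)\|_1^{1/4}\mathsf D(\psi_h)^{1/2}\big)\\
&\le\vartheta\big(\mathsf D(\psi_h)+\ell^{-1}\|\Phi(\psi_h)\|_1\big)+C\ell\|F_2\|_2^4,
\end{align*}
provided $c_0$ is small. Put $\ell_1=\min\{\ell,1\}$. Comparing $|\psi_h|$ with $2\lambda A\ell_1/\vartheta$ gives
\[
\lambda|\Phi'(\psi_h)\delta_hF_1|\le\vartheta\,\ell_1^{-1}\Psi(\psi_h)+Ce^{CA}\ell_1^3 .
\]
Now $\int\ell^{-7/2}dh=Cr^{-3/2}$ and $\int\ell_1^3\ell^{-9/2}dh\le C$. By Lemma \ref{lem:coercive} and \eqref{sob}, the terms containing $\vartheta$ contribute at most $\mathcal I/4$ if $\vartheta$ is small. The same two results give $\mathcal I\ge c(E_r-\partial_rE_r)$, because $-\partial_rE_r\le\frac98\mathcal P$. For some $c_1>0$, we conclude that
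\[
(\partial_s-c_1\partial_r)E_r(w)+(c_1+\mu)E_r(w)\le\mu E_r(\phi)+C(c_0\eps)^4r^{-3/2}+Ce^{CA}.
\]
Integrate over $0\le s\le t$ along the line $s\mapsto r+c_1(t-s)$, and recall that $E_r$ decreases in $r$. For $c_0$ small,
\[
E_r(w(t))\le e^{-(c_1+\mu)t}E_{r+c_1t}(w(0))+(1-e^{-\mu t})\sup_sE_r(\phi(s))+\eps^4r^{-1/2}+Ce^{CA}.
\]
This gives (a). The first term is at most $e^{-c_1t}((c_1t)^{-1/2}+M_1)$, which gives (b). In both cases we may take $M_\eps=Ce^{CA}+1$.
\end{proof}

\subsection{The subcritical case}
Let $S(t,s)$ be the evolution operator of $\partial_t-\nu\Delta+\Lam^\gamma+R^\perp w\cdot\nabla$. It preserves the mean and is a contraction on $L^1$ and $L^\infty$. By interpolation it is a contraction on $Z$, so it preserves each $\B(\eps,M)$. On functions of mean zero,
\begin{equation}\label{nash}
\|S(t,s)\|_{L^{p_1}\to L^{p_2}}\le Ce^{-c(t-s)}(t-s)^{-\frac2\gamma(\frac1{p_1}-\frac1{p_2})},\qquad 1\le p_1\le p_2\le\infty .
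\end{equation}
This is Nash's estimate. The $L^2$ energy identity, which does not involve the drift, and the inequality $\|z\|_2^{2+\gamma}\le C\|z\|_{H^{\gamma/2}}^2\|z\|_1^\gamma$ give the case $L^1\to L^2$. Duality, interpolation and the Poincar\'e inequality give the rest.

By Duhamel's formula,
\[
w(t)=e^{-\mu t}S(t,0)w(0)+\int_0^te^{-\mu(t-s)}S(t,s)(\mu\phi+F_1+F_2)\,ds .
\]
The terms containing $w(0)$ and $\phi$ form a convex combination of elements of $\B(\eps_1,M_1)$. The term containing $F_1$ is at most $CA$ in $L^\infty$.

We claim that the term containing $F_2$ is at most $Cm$ in $Z$, where $m=\sup_s\|F_2\|_{p_\gamma}$. If $\gamma>3/2$, use \eqref{nash} with $p_1=1$ and $p_2=1/a$; the singularity $(t-s)^{-(3-\gamma)/\gamma}$ is integrable. If $\gamma\le3/2$, split the integral at $t-s=\tau$, as in Meyer's weak-type estimate \cite{Mey}. The recent part is at most $Cm\tau$ in $L^{p_\gamma}$, and the remote part is at most $Cm\tau^{-2a/\gamma}$ in $L^\infty$. By Chebyshev's inequality, the set where the integral exceeds $2Cm\tau^{-2a/\gamma}$ has measure at most $C\tau^{2/\gamma}$. Since $\tau>0$ is arbitrary, this is the bound in $L^{1/a,\infty}$.

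Part (a) follows for small $c_0$. Part (b) follows because $\|S(t,0)w(0)\|_\infty\le Ce^{-ct}\|w(0)\|_1$ for $t\ge1$. \qed

\section{Nonexistence below the threshold}\label{sec:sharp}

The hypothesis of Theorem \ref{thm:sharp} implies $\gamma<3/2$, so $a<1/4$. Put
\[
(\iota,b,r)=(1,\gamma/2,2)\quad\text{if }\gamma\le1,\qquad(\iota,b,r)=\big(0,a,2/(1-a)\big)\quad\text{if }\gamma>1 .
\]
On $\R^2$ or on a flat torus, define $\mathsf M=\Lam^{-1}+\iota$ and $\ip{\phi,\psi}_*=\ip{\Lam^\gamma\phi,\mathsf M\psi}$. Then
\[
\ip{B(\eta,\eta),\mathsf M\eta}=0,\qquad \|\eta\|_r+\|\Lam^b\eta\|_2\le C\|\eta\|_*,
\]
with $C$ independent of the size of a square torus. Let $V$ be the corresponding Hilbert space on $\R^2$. Equations on $\R^2$ are tested against Schwartz functions with compact spectrum away from the origin. Let $\mathcal S_0$ be the class of Schwartz functions with integral zero. For $\Theta\in\mathcal S_0$, homogeneity of the symbols gives
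\begin{equation}\label{decay}
|R\Theta|+|\nabla R\Theta|\le C\ip{y}^{-3},\qquad |\Lam^\gamma\Theta|+|\Lam^{\gamma-1}\Theta|\le C\ip{y}^{-2-\gamma},
\end{equation}
where $\ip y=1+|y|$. Constants may now depend on functions that have been fixed.

\subsection{A dipole in a strong stream}
By \cite[Theorem 1]{GS}, the inviscid SQG equation has, for every speed, a nonzero, smooth, compactly supported travelling wave that is odd across its axis of propagation. After a rotation, this gives $\Theta\in C_c^\infty(\R^2)\setminus\{0\}$ with $\int\Theta=0$ and $\partial_1\Theta+B(\Theta,\Theta)=0$.

\begin{lemm}\label{lem:gap}
There are $U>0$ and $0<\eps<\|D\|_*$, where $D=U\Theta$, with the following property. If $\tau\in[0,1]$, $\|\eta\|_*\le\eps$, and
\begin{equation}\label{stream}
\Lam^\gamma\eta+U\partial_1\eta+\tau B(\eta,\eta)=\tau\Lam^\gamma D,
\end{equation}
then $|\ip{D,\eta}_*|\le\eps^2/2$.
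\end{lemm}

\begin{proof}
Take $U=\delta^{-3}$ and $\eps=U\delta$, with $\delta$ small, and replace $\eta$ by $U\eta$. Then $\|\eta\|_*\le\delta$ and
\begin{equation}\label{four}
(|\xi_1|+\delta^3|\xi|^\gamma)\,|\hat\eta|\le C|\widehat{B(\eta,\eta)}|+C\delta^3|\xi| .
\end{equation}
It suffices to show that $|\ip{\Theta,\eta}_*|=o(\delta^2)$.

Let $\|\phi\|_\circ$ be the norm of $\hat\phi$ in $L^2_{\xi_1}(L^2+L^{4/3})_{\xi_2}$. Then $\|\phi\|_\circ\le C\min\{\|\phi\|_2,\|\phi\|_*\}$; for $\gamma>1$ this uses $|\xi_2|^{-a}\in L^4(-1,1)$. Put $[m]=\sup_{\xi_1,t}\|m(\xi_1,\cdot)\|_{L^2(t,t+1)}$. Young's inequality in $\xi_2$ and Cauchy--Schwarz in $\xi_1$ give
\[
\big[\,|\hat\phi|*|\hat\psi|\,\big]\le C\|\phi\|_\circ\|\psi\|_\circ .
\]

Write $\eta=\eta_0+\eta_1$, where $\hat\eta_0$ is the restriction of $\hat\eta$ to the cone $|\xi_1|\le\delta^{1/4}|\xi|$. By \eqref{symbol} and \eqref{four}, $|\hat\eta_1|\le C\delta^{-1/4}(|\hat\eta|*|\hat\eta|+\delta^3)$. We use this for $|\xi|\le\delta^{-1/2}$, and the bound on $\Lam^b\eta$ elsewhere. Since $b\le\frac12$,
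\[
\|\eta_1\|_2\le C\delta^{5/4}+C\delta^{1+b/2}\le C\delta^{1+b/2}.
\]
For $k$ and $l$ in the cone, $|\sin\angle(k,l)|\le2\delta^{1/4}$. We apply \eqref{symbol} to both terms of $B(\eta,\eta)=B(\eta_0,\eta_0)+B(\eta_1,\eta+\eta_0)$ and obtain
\[
|\widehat{B(\eta,\eta)}|\le|\xi|\,m,\qquad [m]\le C\delta^{2+b/2}.
\]
Return to \eqref{four}. Since $(|\xi|^{-1}+1)\hat\Theta$ is bounded and decays rapidly, and since $x/(|\xi_1|+\delta^3x)\le(1+x)/(|\xi_1|+\delta^3)$ for $x\ge0$,
\[
|\ip{\Theta,\eta}_*|\le C\int\frac{\ip\xi^{-5}(m+\delta^3)}{|\xi_1|+\delta^3}\,d\xi\le C\delta^{2+b/2}\log(1/\delta).\qedhere
\]
\end{proof}

\subsection{Planar profiles}
For $\gamma\le1$, a smooth background on the torus will supply the stream. For $\gamma>1$ this is impossible, since a bounded velocity is negligible at small scales. In that case the profile must carry its own stream, and we use a ring of dipoles in a large vortex.

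\begin{lemm}\label{lem:ring}
Let $1<\gamma<3/2$. There are $\Theta_0\in\mathcal S_0$ and $\Theta'\in V\cap\dot H^{\gamma/2}$ such that $\Theta'\ne\Theta_0$, $\F(\Theta')=\F(\Theta_0)$, and $L_{\Theta_0}$ is injective on $V$.
\end{lemm}

\begin{proof}
Here $V=\dot H^a$. Put $V'=\dot H^{-a-1}$, so that $\|\nabla\cdot H\|_{V'}\le C\|H\|_{r'}$, where $r'$ is conjugate to $r$. Let $U,D,\eps$ be as in Lemma \ref{lem:gap}.

\emph{Step 1: the first state.} Choose a radial $\Xi$ with $\hat\Xi\in C_c^\infty(\R^2\setminus\{0\})$ and $R^\perp\Xi(e_2)=Ue_1$. For a large integer $k$, let $\varrho=k^{3/2}$ and $\Xi_k(y)=\Xi(e_2+y/\varrho)$. Let $\Gamma$ be the group of rotations about $y_0=-\varrho e_2$ by multiples of $2\pi/k$, and write $\zeta^\Gamma=\sum_{\sigma\in\Gamma}\zeta\circ\sigma$. Neighboring points in the orbit of the origin are at distance comparable to $k^{1/2}$. Since $U\partial_1D+B(D,D)=0$,
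\begin{gather*}
\F(\Xi_k+D^\Gamma)=\F(\Xi_k)+\Lam^\gamma D^\Gamma+(\nabla\cdot H)^\Gamma,\\
H=D\big(R^\perp\Xi_k-Ue_1+R^\perp(D^\Gamma-D)\big)+(\Xi_k-\Xi_k(0))R^\perp D .
\end{gather*}
By \eqref{decay}, $\|H\|_{r'}\le Ck^{-3/2}$ and $\|D^\Gamma\|_*^2=k(\|D\|_*^2+o(1))$.

For $\Theta''\in\mathcal S_0$, the operator $\Lam^{-\gamma}B(\Theta'',\cdot)$ is compact on $V$, by Rellich's theorem and \eqref{decay}. Hence $L_{t\Theta''}$ is injective for $t$ outside a discrete set. We may thus choose $\Theta_0=t(\Xi_k+D^\Gamma)$, with $t$ close to $1$, so that $L_{\Theta_0}$ is injective and
\begin{equation}\label{on}
\F(\Theta_0)=\F(\Xi_k)+\Lam^\gamma D^\Gamma+g_k,\qquad \|g_k\|_{V'}\le Ck^{-1/2},\qquad\|\Theta_0-\Xi_k\|_*>\eps\sqrt k .
\end{equation}

\emph{Step 2: stability of the vortex.} We claim that, for $\Gamma$-invariant $\eta\in V\cap L^2$,
\begin{equation}\label{vortex}
|T(\Xi_k,\eta)|\le C(k^{\gamma-3/2}+k^{3a-1})\|\eta\|_*^2=o(1)\|\eta\|_*^2 .
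\end{equation}
Let $\eta_1,\eta_2,\eta_3$ be the parts of $\eta$ with $|\xi|\le1/k$, $1/k<|\xi|\le2/k$ and $|\xi|>2/k$. The spectrum of $\Xi_k$ lies in $|\xi|\le C/\varrho$, so $\eta_1$ and $\eta_3$ do not interact. Thus
\[
T(\Xi_k,\eta)=T(\Xi_k,\eta_2+\eta_3)-T(\Xi_k,\eta_2)+T(\Xi_k,\eta_1+\eta_2).
\]
By \eqref{ident} and \eqref{weak}, the first two terms are at most $C\varrho^{-1}k^\gamma\|\eta\|_*^2$.

In the third term, \eqref{ident} and rotation invariance allow us to remove from $\eta_1+\eta_2$ its part that is radial about $y_0$. Call the remainder $z$. Both $z$ and the components of $Rz$ contain only angular harmonics of order at least $k-1$. The Poincar\'e inequality on circles, followed by the H\"older and Sobolev inequalities, gives
\[
\int|R^\perp\Xi_k|(z^2+|Rz|^2)\le Ck^{-2}\big\||y-y_0|^2R^\perp\Xi_k\big\|_{1/a}\|\nabla z\|_*^2\le Ck^{-4}\varrho^{2+2a}\|\eta\|_*^2 .
\]
This proves \eqref{vortex}.

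\emph{Step 3: compactness as $k\to\infty$.} Let $\eta_k$ be $\Gamma$-invariant with $\|\eta_k\|_*\le\eps\sqrt k$. Let $\zeta\in L^2$ be supported in a ball of fixed radius whose center satisfies $|y|\le\varrho/2$. The kernel of the $\dot H^{-a}$ inner product is $c|x-y|^{2a-2}$, and $2-2a>1$. Hence
\[
\|\zeta^\Gamma\|_{\dot H^{-a}}^2\le k\big(\|\zeta\|_{\dot H^{-a}}^2+Ck^{a-1}\|\zeta\|_1^2\big).
\]
Since $\ip{\eta_k,\zeta}=k^{-1}\ip{\eta_k,\zeta^\Gamma}$, it follows that
\[
|\ip{\eta_k,\zeta}|\le\eps\|\zeta\|_{\dot H^{-a}}+o(1)\|\zeta\|_2 .
\]
The same holds for $R\eta_k$, with vector-valued $\zeta$. Using also $\sqrt k=\varrho^{1/3}$ for $|y|>\varrho/2$, we see that the $L^2$ norms of $\eta_k$ and $R\eta_k$ on the unit ball about any $y$ are at most $C\ip y^{1/3}$. On a ball, $L^2$ is compactly embedded in $\dot H^{-a}$. So, along a subsequence, $(\eta_k,R\eta_k)\to(\eta,R\eta)$ in $L^2_{loc}$, with $\|\eta\|_*\le\eps$. By \eqref{decay}, also $\ip{D,\eta_k}_*\to\ip{D,\eta}_*$.

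\emph{Step 4: the second state.} Let $Q_n$ be the Fourier projection onto $1/n\le|\xi|\le n$, and let $V_n$ consist of the $\Gamma$-invariant elements of $Q_nV$. We claim that, for large $k$ and all $n\ge k$, the equation
\begin{equation}\label{trunc}
Q_n\big[L_{\Xi_k}\eta+\tau B(\eta,\eta)-\tau(\Lam^\gamma D^\Gamma+g_k)\big]=0
\end{equation}
with $\tau=1$ has a solution in $V_n$ with $\|\eta\|_*\le\eps\sqrt k$.

Consider the Galerkin approximations of \eqref{trunc}, for the inner product of $H^{-1/2}$, in increasing finite-dimensional subspaces that exhaust $V_n$. Weak limits of their solutions solve \eqref{trunc}, because weak convergence of band-limited functions is bounded and pointwise. If the claim fails, almost all of the Galerkin systems with $\tau=1$ have no solution in the ball. At $\tau=0$ they are linear. By Brouwer degree, each then has a solution with $\|\eta\|_*=\eps\sqrt k$ for some $\tau\in[0,1]$. Testing with $\Lam^{-1}\eta$ and using \eqref{on} and \eqref{vortex}, we get
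\[
k\eps^2\le k|\ip{D,\eta}_*|+o(k).
\]
This inequality passes to the weak limit in $V_n$. If the claim fails for arbitrarily large $k$, Step 3 produces a solution of \eqref{stream} with $\|\eta\|_*\le\eps$ and $|\ip{D,\eta}_*|\ge\eps^2$. Here we use that $R^\perp\Xi_k\to Ue_1$ boundedly and that $\nabla\Xi_k\to0$ uniformly. This contradicts Lemma \ref{lem:gap}.

Now fix $k$. Testing \eqref{trunc} with $\eta$ bounds these solutions in $\dot H^{\gamma/2}$, uniformly in $n$. Let $\eta$ be a weak limit as $n\to\infty$. By \eqref{on}, $\Theta'=\Xi_k+\eta$ has the required properties.
\end{proof}

The two ranges of $\gamma$ can now be treated together.

\begin{lemm}\label{lem:profile}
There are $U_0\ge0$, $\Theta_0,\Theta_1\in\mathcal S_0$ and $0<\eps<\|\Theta_1-\Theta_0\|_*$, with $\Theta_0=0$ if $\gamma\le1$ and $U_0=0$ if $\gamma>1$, such that the following holds. Put $G=\F(\Theta_1)-\F(\Theta_0)+U_0\partial_1(\Theta_1-\Theta_0)$. If $\tau\in[0,1]$, $\|\eta\|_*\le\eps$, and
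\begin{equation}\label{limit}
(L_{\Theta_0}+U_0\partial_1)\eta+\tau B(\eta,\eta)=\tau G,
\end{equation}
then $|\ip{G,\mathsf M\eta}|+|T(\Theta_0,\eta)|<\eps^2$.
\end{lemm}

\begin{proof}
For $\gamma\le1$, take $U_0=U$ and $\Theta_1=D$. Then $G=\Lam^\gamma D$, and Lemma \ref{lem:gap} applies.

For $\gamma>1$, take $\Theta_0$ and $\Theta'$ from Lemma \ref{lem:ring}. Since $V\cap\dot H^{\gamma/2}\subset\dot H^{(1-a)/2}\subset L^{2r'}$, the map $\F$ is continuous from $V\cap\dot H^{\gamma/2}$ to $V'$. For each small $\eps$, we can therefore choose $\Theta_1\in\mathcal S_0$ near $\Theta'$ with $\|G\|_{V'}\le\eps^2$. Then $|\ip{G,\mathsf M\eta}|\le\eps^3$. As $\eps\to0$, every weak limit of $\eta/\eps$ lies in the kernel of $L_{\Theta_0}$, so it vanishes. The form $T(\Theta_0,\cdot)$ is weakly sequentially continuous on $V$. Hence $T(\Theta_0,\eta)=o(\eps^2)$, uniformly in $\eta$ and $\tau$.
\end{proof}

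\subsection{Steady states on the torus}
Call a smooth $\theta$ on $\T^2$ \emph{nondegenerate} if $L_\theta$ is injective on distributions of mean zero. By a \emph{ball} we mean a closed ball for an equivalent Hilbert norm on $H^b$. A ball $\OO$ is \emph{persistent at} $f_0$ if there is $\delta>0$ such that
\[
-\nu\Delta\vartheta+\F(\vartheta)=f
\]
has a smooth solution in $\OO$ whenever $0<\nu<\delta$, $f$ is smooth, and $\|f-f_0\|_{H^{b-\gamma}}<\delta$. This condition is open in $f_0\in H^{b-\gamma}$.

Let $\theta^0,\theta^1$ be smooth, and suppose that a ball $\OO$ centered at $\theta^0$ is not persistent at $\F(\theta^1)$. Then there are arbitrarily small $\nu>0$ and $e\in H^{b-\gamma}$, together with $\tau\in[0,1]$ and a smooth $\eta$, such that
\begin{equation}\label{LS}
(-\nu\Delta+L_{\theta^0})\eta+\tau B(\eta,\eta)=\tau\big(\F(\theta^1)-\F(\theta^0)+e\big),\qquad\theta^0+\eta\in\partial\OO .
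\end{equation}
To see this, take $e=f-\F(\theta^1)+\nu\Delta\theta^0$, where $(\nu,f)$ violates persistence. The map $\eta\mapsto\Delta^{-1}B(\eta,\eta)$ sends $H^b$ continuously into $H^{2b}$, so it is compact on $H^b$. So is $\Delta^{-1}L_{\theta^0}$, and solutions are smooth by bootstrapping. If \eqref{LS} had no solution, the Leray--Schauder degree would be $\pm1$ for the linear problem $\tau=0$, and hence also for $\tau=1$. This would give a solution in $\OO$.

\begin{lemm}\label{lem:torus}
Let $\theta$ be smooth.
\begin{enumerate}[(a)]
\item $t\theta$ is nondegenerate for all $t>0$ outside a discrete set.
\item If $\theta$ is nondegenerate, all small $H^b$ balls about $\theta$ are persistent at $\F(\theta)$.
\item If $\theta$ is nondegenerate and $n\ge1$, then any $\vartheta,\vartheta'\in L^2$ that are close enough to $\theta$ in $H^{-1/2}$ and have $\F(\vartheta)=\F(\vartheta')$ satisfy $\|P_n(\vartheta-\vartheta')\|_2\le n^{-1}\|\vartheta-\vartheta'\|_{H^{-1/2}}$.
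\end{enumerate}
\end{lemm}

\begin{proof}
(a) Let $u$ be smooth and divergence free. If $\phi$ and $(\pm\Lam^\gamma+u\cdot\nabla)\phi$ both lie in $H^s$, then $\phi\in H^{s+\gamma/2}$. Indeed, apply $\Lam^s\chi_\rho*$ and test with $\Lam^s\chi_\rho*\phi$; the commutator with $u\cdot\nabla$ is bounded from $H^s$ to $L^2$, uniformly in $\rho$. Hence the kernels of $L_{t\theta}$ and of $\pm\Lam^\gamma+u\cdot\nabla$ consist of smooth functions, and the latter kernels are trivial.

It follows that, for $u=R^\perp\theta$, the closure $\mathsf S$ of $\Lam^{-\gamma/2}(u\cdot\nabla)\Lam^{-\gamma/2}$ is skew-adjoint on $L^2$. The operator $\mathsf K=\Lam^{-\gamma/2}(\nabla\theta\cdot R^\perp)\Lam^{-\gamma/2}$ is compact. If $t\theta$ is degenerate, then $-1/t$ is an eigenvalue of $\mathsf S+\mathsf K$. By the analytic Fredholm theorem, such eigenvalues are discrete in the open left half-plane.

(b) Otherwise \eqref{LS} holds with $\theta^0=\theta^1=\theta$, $\|\eta\|_{H^b}=\delta\to0$, $\nu\le\delta$ and $\|e\|_{H^{b-\gamma}}\le\delta^2$. Test with $\Lam^{2b-\gamma}\eta$, which is $\eta$ or $\Lam^{-1}\eta$. This gives $\delta^2\le C\|\eta\|_{H^{b-\gamma/2}}^2+\delta^3$. So $\eta/\delta$ has a nonzero weak limit, which lies in the kernel of $L_\theta$. This is a contradiction.

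(c) The difference $z=\vartheta-\vartheta'$ satisfies $L_\theta z=-B(\vartheta+\vartheta'-2\theta,z)$. By \eqref{weak}, as $\vartheta,\vartheta'\to\theta$, every weak limit of $z/\|z\|_{H^{-1/2}}$ lies in the kernel of $L_\theta$, and so vanishes.
\end{proof}

\begin{lemm}\label{lem:insert}
Let $\theta$ be nondegenerate with $\|R^\perp\theta\|_\infty>U_0$, and let $2/p>2\gamma-1$. For small $\ell>0$, there are a smooth $\theta^1_\ell$ and a ball $\OO_\ell\not\ni\theta^1_\ell$ that is persistent at $\F(\theta^1_\ell)$. As $\ell\to0$, both $\theta^1_\ell$ and $\OO_\ell$ converge to $\theta$ in $H^{-1/2}$, and $\F(\theta^1_\ell)\to\F(\theta)$ in $L^p$.
\end{lemm}

\begin{proof}
The field $R^\perp\theta$ vanishes at a maximum of $\Lam^{-1}\theta$. So there is $x_\ell$ with $|R^\perp\theta(x_\ell)|=U_0\ell^{1-\gamma}$. Define
\[
\tilde\phi(y)=\ell^{\gamma-1}\phi(x_\ell+\ell O_\ell y),
\]
where the rotation $O_\ell$ is chosen so that $R^\perp\tilde\theta(0)=U_0e_1$. Forces are rescaled with the factor $\ell^{2\gamma-1}$ instead. The equation then keeps its form on a square torus of side $2\pi/\ell$. Let $\Omega_\ell$ be the period cell centered at the origin. We have $|\nabla\tilde\theta|+|\nabla R\tilde\theta|\le C\ell^\gamma$.

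Let $\tilde d_i$ be the periodization of $\Theta_i$, and put
\[
\theta^i_\ell=\theta+d_i,\qquad \OO_\ell=\theta^0_\ell+\{\eta:\|\tilde\eta\|_*\le\eps\}.
\]
On $\Omega_\ell$, the $\tilde d_i$ and their derivatives decay rapidly and satisfy \eqref{decay}, uniformly in $\ell$. These functions, and the transforms in \eqref{decay}, converge pointwise to their planar counterparts. In particular, the rescaled form of $\F(\theta^1_\ell)-\F(\theta)$ is bounded in $L^p(\Omega_\ell)$, so
\[
\|\F(\theta^1_\ell)-\F(\theta)\|_p\le C\ell^{1-2\gamma+2/p}\to0 .
\]
Convergence of Riemann sums on the Fourier side shows that $\theta^1_\ell\notin\OO_\ell$ for small $\ell$. With $\kappa_\ell=\ell^{(5-3\gamma)/2}$, scaling gives
\begin{equation}\label{sizes}
\|\eta\|_{H^a}\le\kappa_\ell\|\tilde\eta\|_*,\qquad\|d_i\|_{H^{-1/2}}\le C\ell^{\gamma/2}\kappa_\ell .
\end{equation}
This proves the convergence statements.

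Suppose that persistence fails along a sequence $\ell\to0$. Then \eqref{LS} has solutions with $\|\tilde\eta\|_*=\eps$. We choose $\nu$ and $e$ so small, depending on $\ell$, that they disappear in all the limits below. Divide \eqref{LS} by $\kappa_\ell$. By \eqref{weak} and \eqref{sizes}, $L_\theta(\eta/\kappa_\ell)\to0$ in distributions. Now $\eta/\kappa_\ell$ is bounded in $H^a$, which is compactly embedded in $H^{-1/2}$, and $\theta$ is nondegenerate. Hence $\|\eta\|_{H^{-1/2}}=o(\kappa_\ell)$, and
\[
T(\tilde\theta,\tilde\eta)=\kappa_\ell^{-2}T(\theta,\eta)\to0 .
\]
Also $\iota|\ip{B(\tilde\theta,\tilde\eta),\tilde\eta}|\le C\ell^\gamma$. Let $\tilde G$ be the rescaled form of $\F(\theta^1_\ell)-\F(\theta^0_\ell)$. Test the rescaled equation with $\mathsf M\tilde\eta$, recalling that $d_0=0$ when $\iota=1$. We obtain
\begin{equation}\label{energy}
\eps^2\le|\ip{\tilde G,\mathsf M\tilde\eta}|+|T(\tilde d_0,\tilde\eta)|+o(1).
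\end{equation}

The functions $\tilde\eta$ and $R\tilde\eta$ are bounded in $L^r(\Omega_\ell)$ and in $H^b_{loc}$. Along a subsequence, $\tau$ converges, and they converge in $L^2_{loc}(\R^2)$ to $\eta_\infty$ and $R\eta_\infty$, where $\|\eta_\infty\|_*\le\eps$. Write $d=d_1-d_0$. Then $\tilde G=\Lam^\gamma\tilde d+\nabla\cdot\tilde H$, with
\[
\tilde H=\tilde d_1R^\perp\tilde d_1-\tilde d_0R^\perp\tilde d_0+\tilde d\,R^\perp\tilde\theta+(\tilde\theta-\tilde\theta(0))R^\perp\tilde d .
\]
On $\Omega_\ell$ we have $|\tilde H|+|\nabla\tilde H|\le C\ip y^{-2}$, and this majorant belongs to $L^{r'}(\R^2)$. By dominated convergence, $\eta_\infty$ solves \eqref{limit}, and \eqref{energy} becomes
\[
\eps^2\le|\ip{G,\mathsf M\eta_\infty}|+|T(\Theta_0,\eta_\infty)| .
\]
This contradicts Lemma \ref{lem:profile}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
If $\gamma\le1$, we may increase $p$ so that $p\ge4/(2+\gamma)$, without violating the hypothesis. Then $L^p\subset H^{b-\gamma}$ in all cases. Let $\mathcal N$ be the set of nondegenerate $\theta$ with $\|R^\perp\theta\|_\infty>U_0$. It is nonempty by Lemma \ref{lem:torus}(a). Let $\mathcal Q$ be the closure of $\F(\mathcal N)$ in $L^p$.

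Let $\mathcal U_n$ be the set of $f\in\mathcal Q$ at which two disjoint balls $\OO,\OO'$ are persistent, with the following additional property: whenever $\vartheta\in\OO$, $\vartheta'\in\OO'$ and $\F(\vartheta)=\F(\vartheta')$, the pair $\vartheta,\vartheta'$ satisfies the $n$th inequality in \eqref{high}. This set is open in $\mathcal Q$.

It is also dense. Given $\theta\in\mathcal N$, apply Lemma \ref{lem:insert} with $\ell$ small. Then $\|R^\perp\theta^1_\ell\|_\infty>U_0$, by weak lower semicontinuity. By Lemma \ref{lem:torus}(a), there is $t$ close to $1$ such that $\theta'=t\theta^1_\ell$ belongs to $\mathcal N\setminus\OO_\ell$ and $\OO_\ell$ is persistent at $\F(\theta')$. By Lemma \ref{lem:torus}(b), a small ball about $\theta'$, disjoint from $\OO_\ell$, is persistent there too. Lemma \ref{lem:torus}(c) shows that $\F(\theta')\in\mathcal U_n$, and this force is as close to $\F(\theta)$ as we wish.

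By Baire's theorem, $\bigcap_n\mathcal U_n$ is residual in $\mathcal Q$. Let $f$ belong to it. Approximate $f$ in $L^p$ by smooth forces, and let $\nu\to0$. Balls are compact in $L^2$, so every ball that is persistent at $f$ contains an element of $\mathcal E(f)$. This gives \eqref{high}.

Finally, let $\gamma>1$, and let $f\ne0$ be smooth. The viscous steady equation has smooth solutions by Leray--Schauder degree, and the maximum principle bounds them in $L^\infty$ uniformly in $\nu$. A limit $\theta$ is bounded and satisfies $\theta=\Lam^{-\gamma}(f-\nabla\cdot(\theta R^\perp\theta))$. It is smooth, since this formula gains $\gamma-1$ derivatives in the Sobolev spaces $W^{s,q}$ with $q$ large. Since $U_0=0$, Lemma \ref{lem:torus}(a) gives $f\in\mathcal Q$. Hence $\mathcal Q=L^p$. \qed

\appendix
\section{Proof of Lemma \ref{lem:sets}}\label{app}

\subsection{The case $\gamma=1$}
Let $\theta\in\B(\eps,M)$ and $r=|h|$. Average the inequality $\|\delta_h\theta\|_4\le\|\delta_y\theta\|_4+\|\delta_{h-y}\theta\|_4$ over $|y|\le r$, and use $\Phi(z)\ge z^4/24$. This gives
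\[
\|\delta_h\theta\|_4^4\le Cr^{5/2}E_r(\theta)\le C|h|^2(\eps^4+M|h|^{1/2}).
\]
Thus $\|\theta\|_{H^{1/4}}\le C\|\theta\|_Z\le CM^{1/4}$, which proves (c). Put $\rho=(\eps^4/M)^2$, $\theta^\flat=\chi_\rho*\theta$ and $\theta^\sharp=\theta-\theta^\flat$. Treating $|h|\le\rho$ and $|h|\ge\rho$ separately, we find
\[
\|\theta^\sharp\|_Z\le C\eps,\qquad \|\theta^\flat\|_{H^3}\le C\rho^{-3}M^{1/4}.
\]
This proves the ``if'' part of (a).

The definition of $Z$ gives $\|\phi\|_{BMO}\le C\|\phi\|_Z$. With $u=R^\perp\theta^\sharp$, we have $T(\theta^\sharp,z)=\frac12\sum_j\ip{[u_j,R_j]z,z}$. The commutator theorem of Coifman, Rochberg and Weiss \cite{CRW}, in its periodic form, states that $\|[u_j,R_j]\|_{L^2\to L^2}\le C\|u_j\|_{BMO}$. So $|T(\theta^\sharp,z)|\le C\eps\|z\|_2^2$. Together with \eqref{weak} for $\theta^\flat$, this proves (b), with $L\le CM^C$.

For the ``only if'' part of (a), Bernstein's inequality gives, for $k\ge4$,
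\[
\|\delta_h\phi\|_k\le C\|\phi\|_Z\sum_{j\ge0}\min\{1,2^j|h|\}\,2^{-2j/k}\le Ck|h|^{2/k}\|\phi\|_Z .
\]
If $\|\phi\|_Z$ is small, summing the power series of $\Phi$ yields $\int\Phi(2\lambda\delta_h\phi)\le C|h|^2\|\phi\|_Z^4$. Hence $E_r(2\phi)\le C\|\phi\|_Z^4r^{-1/2}$. If $\phi$ is smooth, then $\Phi(2\lambda\delta_h\phi)\le C_\phi\min\{|h|^4,1\}$, so $\sup_rE_r(2\phi)<\infty$. A precompact subset of $Z_0$ lies within distance $c\eps$ of a finite set of smooth functions. The claim now follows from $E_r(\phi+\phi')\le\frac12E_r(2\phi)+\frac12E_r(2\phi')$.

\subsection{The case $\gamma>1$}
The ``only if'' part of (a) follows from a finite net of smooth functions. Conversely, let $\theta$ range over a subset of $\B(\eps,M)$ that is precompact in $L^2$. Then $z=\theta-\chi_\rho*\theta$ tends to zero in $L^1$ uniformly as $\rho\to0$, and
\[
|E|^{a-1}\int_E|z|\le\min\{2\eps+2M|E|^a,\ |E|^{a-1}\|z\|_1\}.
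\]
So $\|z\|_Z\le3\eps$ for small $\rho$, which proves (a).

For (b), use \eqref{prod} for $\theta^\sharp$. For $\theta^\flat$, use
\[
|T(\theta^\flat,z)|\le C\|R\theta^\flat\|_{2/a}\|z\|_{H^{a/2}}^2\le CM\|z\|_{H^{a/2}}^2,
\]
and interpolate between $H^{-1/2}$ and $H^a$.

For (c), the equation has the form $\partial_sw+\Lam^\gamma w=F+\nabla\cdot H$, where the $L^1$ norms of $F$ and $H$ are bounded in terms of $M,\mu,f$. Duhamel's formula gives $\|\Delta_jw(s)\|_1\le C_{M,\mu,f}2^{-j(\gamma-1)}$. Interpolating with the bound in $L^q$ for some $2<q<1/a$ gives a bound in $H^\beta$, with $\beta=\beta(\gamma)>0$. \qed

\end{document}
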